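# A short proof of the stability estimate for the broken non-abelian X-ray transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of St-Amant's gauge-invariant stability estimate for the broken non-abelian X-ray transform in Minkowski space. It uses the product rule and three averages over a box. The constants are absolute, and the factor $\varepsilon^{-4}$ improves to the optimal $\varepsilon^{-5/2}$. The proof also gives the sharp behaviour at the past boundary of the causal diamond, which the original argument does not cover.

## 1. Setting and results

### Notation

Write points of $\mathbb R^{1+3}$ as $y=(t,\eta)$ or $x=(s,\xi)$, and put $r=|\eta|$. For $0<\varepsilon\le\varepsilon_0<1/2$ let

$$
\mathbb D=\{|t|+r\le 1\},\qquad \mathcal O=(-1,1)\times\{0\},
$$
$$
\mho_\varepsilon=\operatorname{int}\mathbb D\cap\{r<\varepsilon\},\qquad \Omega_\varepsilon=\operatorname{int}\mathbb D\cap\{r\ge\varepsilon\}.
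$$

Up to a null set, $\Omega_\varepsilon=\mathbb D\setminus\mho_\varepsilon$. Matrices carry the Frobenius norm $|\cdot|$, and a matrix-valued one-form has pointwise norm $\|\omega_y\|=\sup_{|v|=1}|\omega_y(v)|$. All lengths and measures are Euclidean.

Let $A,B$ be Hermitian connections, that is, smooth $\mathfrak u(n)$-valued one-forms on $\mathbb D$. For a matrix function $\psi$ put

$$
\nabla\psi=d\psi+A\psi-\psi B .
$$

This operator is called $d_{E(A,B)}$ in [3]. The gauge action is $A\triangleleft g=g^{-1}dg+g^{-1}Ag$.

Let $P^A_{y\leftarrow x}\in U(n)$ be parallel transport along the segment from $x$ to $y$. It is smooth in $(x,y)$, and its inverse is $P^A_{x\leftarrow y}$. For $x\ne y$ let $v=(y-x)/|y-x|$, and let $\partial$ be the derivative in $y$ in the direction $v$, with $x$ fixed. The equation defining parallel transport gives

$$
\partial P^A_{y\leftarrow x}=-A_y(v)P^A_{y\leftarrow x},\qquad \partial P^A_{x\leftarrow y}=P^A_{x\leftarrow y}A_y(v). \tag{1}
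$$

The future light cone of $y$ meets the axis at $z_y=(t+r,0)$. For $y\in\Omega_\varepsilon$, the *fibre* $F_y$ is the part of the past light cone of $y$ that lies in $\mho_\varepsilon$. It consists of the points $x=(t-|\eta-\xi|,\xi)$ with

$$
|\xi|<\varepsilon,\qquad |\xi|+|\eta-\xi|<r+\delta,\qquad\text{where }\delta=1+t-r. \tag{2}
$$

Its surface measure is $dx=\sqrt2\,d\xi$. The function $\delta$ vanishes on the past boundary of $\mathbb D$.

The broken X-ray transform of $A$ is

$$
S^A(x,y)=P^A_{z_y\leftarrow y}P^A_{y\leftarrow x}\quad\text{on}\quad \mathcal F_\varepsilon=\{(x,y):y\in\Omega_\varepsilon,\ x\in F_y\}.
$$

We give $\mathcal F_\varepsilon$ the measure $dx\,dy$ and put

$$
Q=(S^A)^{-1}S^B,\qquad N_\varepsilon=\|\partial Q\|_{L^2(\mathcal F_\varepsilon)}.
$$

### Previous results

Chen, Lassas, Oksanen and Paternain [1] introduced the transform and proved injectivity up to gauge. Injectivity was later proved in Riemannian geometry by St-Amant [4], and on globally hyperbolic manifolds by Oksanen and Zhang [2]. The only stability results I know are those of [3], whose main theorem is the following.

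**Theorem A** ([3, Theorem 1.4]). *Given $A$ and $B$, there are $p\in C^\infty(\mathbb D,\mathbb C^{n\times n})$ vanishing on $\mathcal O$ and $C>0$ such that*

$$
\|A-B-\nabla p\|_{L^2(\Omega_\varepsilon)}\le C\varepsilon^{-4}N_\varepsilon\qquad\text{for all }0<\varepsilon<\varepsilon_0. \tag{3}
$$

The potential used in [3] is $p_0=\mathrm{Id}-\varphi$, where

$$
\varphi=g_Ag_B^{-1},\qquad g_A(y)=P^A_{y\leftarrow z_y}.
$$

The proof there goes through nine lemmas (2.3–2.11). It develops attenuated and broken attenuated X-ray transforms, and a pseudolinearisation identity for each. It then inverts a $4\times4$ matrix by computer algebra, and compares a supremum over $F_y$ asymptotically with an average. The gauge-invariant form of the left side of (3) is derived separately [3, Lemma 3.1 and Theorem 1.6].

Two points in that proof need care.

* It takes the volume of $F_y$ to be proportional to $\varepsilon^3$. This is correct when $\xi$ ranges over the whole ball $|\xi|<\varepsilon$, as it does for $\delta\ge2\varepsilon$. But as $\delta\to0$ the fibre collapses to a segment.
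* The function $\varphi$ is continuous on $\mathbb D$ and smooth off the axis, but need not be smooth on it. For $n=1$, $A=i\,dt$ and $B=0$, it is $e^{ir}$.

If $A$ and $B$ are given on all of $\mathbb R^{1+3}$, one can remove the first difficulty by dropping the second condition in (2). We call this the setting of *complete fibres*. We treat both settings at once.

### What is new

Put

$$
\omega=A-B-\nabla p_0=\nabla\varphi,\qquad \kappa=\min(1,\delta/\varepsilon).
$$

Thus $\kappa=1$ outside a layer of width $\varepsilon$ along the past boundary.

**Theorem 1.** *For all $A,B$, all $0<\varepsilon\le\varepsilon_0$ and all $y\in\Omega_\varepsilon$,*

$$
\kappa^{3/2}\|\omega_y\|\le 192\,\varepsilon^{-4}\int_{F_y}|\partial Q|\,dx,\qquad
\|\kappa\,\omega\|_{L^2(\Omega_\varepsilon)}\le 60\,\varepsilon^{-5/2}N_\varepsilon. \tag{4}
$$

*For complete fibres, both estimates hold with $\kappa$ replaced by $1$. Moreover,*

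$$
\|\omega_y\|=\|(A\triangleleft g_A-B\triangleleft g_B)_y\|.
$$

These three assertions correspond to Theorems 2.2, 1.4 and 1.6 of [3]. A cut-off then gives a smooth potential that does not depend on $\varepsilon$.

**Theorem 2.** *Let $A,B$ be Hermitian connections.*

*(a) There is a smooth $p$ vanishing on $\mathcal O$, with $\mathrm{Id}-p$ unitary, such that for all $0<\varepsilon\le\varepsilon_0$*

$$
\|\kappa(A-B-\nabla p)\|_{L^2(\Omega_\varepsilon)}\le120\,\varepsilon^{-5/2}N_\varepsilon .
$$

*For complete fibres this holds with $\kappa$ replaced by $1$.*

*(b) Theorem A holds as stated, with the fibres (2) and no weight. One may replace $C\varepsilon^{-4}$ by $60\,\varepsilon^{-5/2}$.*

So we obtain Theorem A, with a better exponent and an absolute constant, both as printed and in the setting that its original proof addresses.

The printed statement allows $\mathrm{Id}-p$ to be singular, and our proof of (b) uses this freedom. Section 4 shows that every proof must: with the fibres (2), estimate (3) can fail for every invertible $\mathrm{Id}-p$, including $\varphi$. The geometric content therefore lies in Theorems 1 and 2(a), whose exponent and $L^2$ weight are optimal. Section 5 treats the companion estimate inside $\mho_\varepsilon$. Sections 4 and 5 are not needed for Theorems 1 and 2.

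Differentiating a quotient of parallel transports is the idea behind the injectivity proofs in [1, 2]. Step 1 below uses it without assuming that the data agree. The potential $p_0$ and the identities (6) and (7) are from [3], where they are reached through attenuated transforms. The averaging argument in Steps 2 and 3 replaces the remainder of that proof. No result from these papers is assumed.

## 2. Proof of Theorem 1

Fix $y\in\Omega_\varepsilon$ and rotate space so that $\eta=(r,0,0)$. Let $\omega_0,\dots,\omega_3$ be the components of $\omega_y$.

**Step 1: the product rule.** By (1), any matrix function $\psi$ that is smooth near $y$ satisfies

$$
\partial\big(P^A_{x\leftarrow y}\,\psi(y)\,P^B_{y\leftarrow x}\big)=P^A_{x\leftarrow y}\,(\nabla\psi)_y(v)\,P^B_{y\leftarrow x}. \tag{5}
$$

Take $\psi=\varphi$. For $x\in F_y$ the bracket is $Q$. Since parallel transport is unitary,

$$
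|\partial Q|=|\omega_y(v)|. \tag{6}
$$

Next take $x=z_y$. As $y$ moves along the light ray through this point, $z_y$ stays fixed and the bracket equals $\mathrm{Id}$. So $\omega_y$ annihilates the direction $(-1,1,0,0)$ of that ray:

$$
\omega_0=\omega_1. \tag{7}
$$

For $x\in F_y$ we have $v=(1,\theta)/\sqrt2$, where $\theta=(\eta-\xi)/|\eta-\xi|$. Hence

$$
\sqrt2\,|\partial Q|=|f|,\qquad\text{where } f(\xi)=(1+\theta_1)\,\omega_1+\theta_2\,\omega_2+\theta_3\,\omega_3 .
$$

**Step 2: a box in the fibre.** Let $b=\varepsilon\sqrt\kappa/4$, with $\kappa=1$ in the case of complete fibres. The box

$$
K=(\varepsilon/4,\varepsilon/2)\times(-b,b)^2
$$

has volume $\varepsilon b^2$. On $K$ we have $\xi_2^2+\xi_3^2<\varepsilon^2\kappa/8$, $\ \xi_1>\varepsilon/4$ and $r-\xi_1>\varepsilon/2$. The inequality $\sqrt{a^2+c}\le a+c/(2a)$ therefore gives

$$
|\xi|<\xi_1+\varepsilon\kappa/4,\qquad |\eta-\xi|<r-\xi_1+\varepsilon\kappa/8 .
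$$

It follows that $|\xi|<\varepsilon$ and $|\xi|+|\eta-\xi|<r+\varepsilon\kappa$. So $K$ lies in the fibre, in either setting. Also $|\eta-\xi|<r<1$, so on $K$

$$
\theta_1>0,\qquad |\theta_j|\ge|\xi_j|\quad(j=2,3).
$$

**Step 3: three averages.** Write $\langle\cdot\rangle$ for the mean over $K$, and put $M=\langle|f|\rangle$. For $j=2,3$, the reflection $\xi_j\mapsto-\xi_j$ preserves $K$, changes the sign of $\theta_j$, and fixes the other components of $\theta$. Therefore

$$
\langle f\rangle=\langle1+\theta_1\rangle\,\omega_1,\qquad
\langle f\operatorname{sgn}\theta_j\rangle=\langle|\theta_j|\rangle\,\omega_j\quad(j=2,3).
$$

Here $\langle1+\theta_1\rangle\ge1$ and $\langle|\theta_j|\rangle\ge b/2$. So $|\omega_0|=|\omega_1|\le M$ and $|\omega_2|,|\omega_3|\le2M/b$. Since $b\le1/8$,

$$
\|\omega_y\|\le\Big(\sum_{j=0}^3|\omega_j|^2\Big)^{1/2}\le\frac{3M}{b}.
$$

On the other hand, $|f|=\sqrt2\,|\partial Q|$ and $dx=\sqrt2\,d\xi$ give

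$$
M\le\frac1{\varepsilon b^2}\int_{F_y}|\partial Q|\,dx,\qquad
M^2\le\langle|f|^2\rangle\le\frac{\sqrt2}{\varepsilon b^2}\int_{F_y}|\partial Q|^2\,dx .
$$

Substitute $b=\varepsilon\sqrt\kappa/4$. The first bound gives the first estimate in (4). The second gives

$$
\kappa^2\|\omega_y\|^2\le2304\sqrt2\;\varepsilon^{-5}\int_{F_y}|\partial Q|^2\,dx .
$$

As $2304\sqrt2<60^2$, integrating in $y$ gives the second estimate in (4).

Finally, expanding $\omega=\nabla(g_Ag_B^{-1})$ gives

$$
g_A^{-1}\,\omega\,g_B=A\triangleleft g_A-B\triangleleft g_B .
$$

Since $g_A$ and $g_B$ are unitary, the last assertion follows. ∎

## 3. Proof of Theorem 2

If $p=\mathrm{Id}-\psi$, then $A-B-\nabla p=\nabla\psi$. So we need a suitable smooth $\psi$ equal to $\mathrm{Id}$ on the axis.

Suppose first that $\omega=0$ off the axis. Fix a point $x$ off the axis. By (5),

$$
\varphi(y)=P^A_{y\leftarrow x}\,\varphi(x)\,P^B_{x\leftarrow y}
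$$

whenever the segment from $x$ to $y$ misses the axis. Such $y$ are dense, so the formula holds on $\mathbb D$ by continuity. Thus $\varphi$ is smooth, and $\psi=\varphi$ proves both (a) and (b).

Otherwise, choose $\tau_0\in(0,\varepsilon_0)$ such that $c=\|\omega\|_{L^2(\mathbb D\cap\{r>\tau_0,\ \delta>\tau_0\})}$ is positive. Theorem 1 gives

$$
c\le60\,\varepsilon^{-5/2}N_\varepsilon\qquad\text{for }\varepsilon\le\tau_0. \tag{8}
$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For $0<\tau\le\tau_0$ define $\psi$ as follows.

* For (a), let $\psi(y)=P^A_{y\leftarrow z}P^B_{z\leftarrow y}$ with $z=(t+r\chi(r/\tau),0)$. This is unitary.
* For (b), let $\psi=(1-\chi(r/\tau))\,\mathrm{Id}$.

In both cases $\psi$ is smooth and equals $\mathrm{Id}$ on the axis. Also $\sup\|\nabla\psi\|=O(\tau^{-1})$ as $\tau\to0$, while $\mathbb D\cap\{r\le\tau\}$ has volume $O(\tau^3)$. So we can fix $\tau$ with

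$$
\|\nabla\psi\|_{L^2(\mathbb D\cap\{r\le\tau\})}\le c .
$$

The region $r\le\tau$ meets $\Omega_\varepsilon$ only if $\varepsilon\le\tau$, and then (8) bounds its contribution. On the region $r>\tau$ we have $\nabla\psi=\omega$ in case (a), where Theorem 1 applies, and $\nabla\psi=0$ in case (b). Adding the two contributions proves the theorem. ∎

**Remark.** The singular choice in (b) is needed for (3) only when $\omega$ vanishes on $\Omega_{\varepsilon_0}$. Otherwise Theorem 1 bounds $\varepsilon^{-5/2}N_\varepsilon$ below by a positive number for all $\varepsilon\le\varepsilon_0$. The unitary choice in (a) then satisfies (3), with $C$ depending on $A$ and $B$.

## 4. Sharpness

Below, $C_0$ denotes absolute constants.

**Proposition 3.** *Let $n=1$, with the fibres (2).*

*(i) Fix $\varepsilon$ and a continuous weight $w(t,r)\ge0$ on $\mathbb D$. Suppose that for all $A,B$ there is a smooth $\psi:\mathbb D\to U(1)$ with $\|w\nabla\psi\|_{L^2(\Omega_\varepsilon)}\le N_\varepsilon$. Then $w\le C_0\,\varepsilon^{5/2}\kappa$ on $\{r>3/4\}$.*

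*(ii) There is a pair $A,B$ for which (3) fails for every $C$ and every smooth $p$ such that $1-p$ has no zeros.*

*Proof.* Take $B=0$ and $A=i\alpha$, where

$$
\alpha=\lambda\,(\eta_1\,d\eta_2-\eta_2\,d\eta_1)
$$

and $\lambda$ is a smooth real function on $\mathbb D$ depending only on $t$ and $r$. The form $\alpha$ annihilates $\partial_t$ and $\partial_r$. So $\varphi=1$ and $\omega=A$.

We first show that no gauge does better. A smooth $\psi$ without zeros on the convex set $\mathbb D$ has the form $|\psi|e^{iu}$, and $\|\nabla\psi\|\ge|\psi|\,\|du+\alpha\|$ pointwise. The inner product

$$
du\cdot\alpha=\lambda\,(\eta_1\partial_{\eta_2}-\eta_2\partial_{\eta_1})u
$$

has mean zero on every circle of rotation about the $\eta_3$-axis. Hence, for every weight $w(t,r)$,

$$
\|w\nabla\psi\|_{L^2(\Omega_\varepsilon)}\ge\min_{\mathbb D}|\psi|\cdot\|wA\|_{L^2(\Omega_\varepsilon)}. \tag{9}
$$

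Next we bound the fibre, in the coordinates of Section 2. Since $|\eta-\xi|\ge r-\xi_1$, condition (2) gives $|\xi|-\xi_1<\delta$. Thus

$$
\xi_2^2+\xi_3^2=(|\xi|-\xi_1)(|\xi|+\xi_1)\le\min(\varepsilon^2,2\varepsilon\delta)\le2\varepsilon^2\kappa .
$$

In particular $\operatorname{vol}F_y\le C_0\varepsilon^3\kappa$.

(i) Let $\lambda$ be supported in $\{r>3/4\}$, where $|\eta-\xi|>1/4$. By (6),

$$
|\partial Q|^2\le(\theta_2^2+\theta_3^2)\|A_y\|^2\le32\,\varepsilon^2\kappa\,\|A_y\|^2 .
$$

Together with (9), this gives

$$
\|wA\|_{L^2(\Omega_\varepsilon)}\le N_\varepsilon\le C_0\,\varepsilon^{5/2}\|\kappa A\|_{L^2(\Omega_\varepsilon)}.
$$

Concentrating $\lambda$ near a given $(t,r)$ proves the claim.

(ii) Let $\lambda=\lambda(t)$ be nonzero exactly for $t<\varepsilon_0-1$. For each $\varepsilon<\varepsilon_0$ we have $\|A\|_{L^2(\Omega_\varepsilon)}>0$, because the open set $\{\varepsilon<r<1+t<\varepsilon_0\}$ is not empty. Wherever $A\ne0$ in $\Omega_\varepsilon$ we have $\delta<\varepsilon_0-\varepsilon$. So (6) and the volume bound give

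$$
N_\varepsilon^2\le C_0(\varepsilon_0-\varepsilon)\,\|A\|^2_{L^2(\Omega_\varepsilon)}.
$$

By (9) with $w=1$ and $\psi=1-p$, estimate (3) fails as $\varepsilon\uparrow\varepsilon_0$. ∎

## 5. The estimate inside $\mho_\varepsilon$, and injectivity

Let $\mho^X_\varepsilon=\bigcup_{y\in\Omega_\varepsilon}F_y$ and $R=S^A(S^B)^{-1}$. Let $\partial'$ be the derivative in $x$ in the direction $-v$. Theorem 1.3 of [3] asserts that

$$
\|A-B\|_{L^2(\mho^X_\varepsilon)}\le C\,\|\partial'R\|_{L^2(\mathcal F_\varepsilon)}
$$

with $C$ independent of $\varepsilon$. This estimate needs a weight, because few rays leave the points near the top of $\mho^X_\varepsilon$. The same method gives a corrected version.

**Proposition 4.** *Let $\sigma(x)=1-s+|\xi|-2\varepsilon$. Then $\mho^X_\varepsilon=\mho_\varepsilon\cap\{\sigma>0\}$, and*

$$
\|\sigma^3(A-B)\|_{L^2(\mho^X_\varepsilon)}\le65\,\|\partial'R\|_{L^2(\mathcal F_\varepsilon)}.
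$$

*Without the weight, the estimate is false even with a constant depending on $A$ and $B$.*

*Proof.* Put $a=A-B$. Apply (5) with $\psi=\mathrm{Id}$ and with $x,y$ exchanged. This gives $|\partial'R|=|a_x(v)|$. The substitution $t=s+|\eta-\xi|$ then yields

$$
\|\partial'R\|^2_{L^2(\mathcal F_\varepsilon)}=\frac1{\sqrt2}\int_{\mho_\varepsilon}\int_{G_x}|a_x(1,\theta)|^2\,d\eta\,ds\,d\xi, \tag{10}
$$

where $G_x=\{\eta:|\eta|\ge\varepsilon,\ |\eta|+|\eta-\xi|<1-s\}$.

If $\sigma\le0$, then $G_x$ is empty by the triangle inequality. Otherwise $h=\sigma/2$ lies in $(0,1)$. Rotate space so that $\xi=(|\xi|,0,0)$. Then $G_x$ contains every $\eta=\xi+\ell\theta$ with $|\theta|=1$ and

$$
\theta_1>1-h,\qquad \sigma/4<\ell-\varepsilon+|\xi|<\sigma/2 .
$$

Indeed, $|\eta|\ge\eta\cdot\theta>\varepsilon+\sigma/4-|\xi|h>\varepsilon$, and $|\eta|+\ell\le2\ell+|\xi|<1-s$.

The cap $\theta_1>1-h$ has area $\pi\sigma$, and on it $\theta_1$ is uniformly distributed in $(1-h,1)$. So the mean of $|a_x(1,\theta)|^2$ over the cap is

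$$
\big|a_0+(1-\tfrac h2)a_1\big|^2+\tfrac{h^2}{12}|a_1|^2+\big(\tfrac h2-\tfrac{h^2}6\big)\big(|a_2|^2+|a_3|^2\big).
$$

This is at least $h^2\|a_x\|^2/36$, since $|a_0|^2\le2|a_0+(1-\frac h2)a_1|^2+2|a_1|^2$. Also $\int\ell^2\,d\ell\ge(\sigma/4)^3$ over the stated range. The inner integral in (10) is therefore at least $\pi\sigma^6\|a_x\|^2/9216$. As $9216\sqrt2/\pi<65^2$, the estimate follows.

For the last claim take $n=1$, $B=0$ and $A=i\lambda(t)\,dt$, with $\lambda$ nonzero exactly for $t>1-\varepsilon_0$. For $\varepsilon<\varepsilon_0$, the form $A$ does not vanish identically on $\mho^X_\varepsilon$, which contains points with $s$ arbitrarily close to $1-\varepsilon$. If $A_x\ne0$, then $G_x\subset\{\varepsilon\le|\eta|<\varepsilon_0\}$. So (10) is at most $C_0(\varepsilon_0-\varepsilon)\|A\|^2_{L^2(\mho^X_\varepsilon)}$. Let $\varepsilon\uparrow\varepsilon_0$. ∎

The weights do not affect the injectivity result [3, Corollary 1.5]. Suppose the transforms of $A$ and $B$ agree on the broken rays in $\mathcal F_\varepsilon$ and on their time reflections. Proposition 4 gives $A=B$ on $\mho_\varepsilon\cap\{s\le0\}$, and by reflection on all of $\mho_\varepsilon$. Since $\mho_\varepsilon$ is convex, $\varphi=\mathrm{Id}$ there, so $\varphi$ is smooth on $\mathbb D$. Now $\nabla\varphi=0$ on $\mho_\varepsilon$, and also on $\Omega_\varepsilon$ by Theorem 1. Hence $B=A\triangleleft\varphi$ on $\mathbb D$, with $\varphi|_{\mho_\varepsilon}=\mathrm{Id}$.
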